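\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Tt}{\mathbf{T}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Short proofs for the distance of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}

\medskip\noindent
Berestycki and Durrett showed that the distance travelled by the random adjacent transposition walk has three scaling regimes and no phase transition, while on a random 3-regular graph the distance stops growing abruptly at time $3\log_2 n$. We give short, self-contained proofs of both results. For adjacent transpositions, the mean can be computed exactly from independent walks, and the variance at time $t$ is at most $4t$. For the 3-regular graph, both phases follow from one birthday estimate.

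\medskip\noindent
\textbf{Keywords}\ random walk, inversions, random regular graphs, birthday problem

\section{Introduction}

Run a random walk on a large finite graph and record its distance from the starting point. In \cite{bd}, Berestycki and Durrett asked when the scaling limit of this distance fails to be smooth. Apart from the hypercube, where the distance is binomial, they answered the question for two models: random adjacent transpositions (Theorems 2--4 of the 2006 preprint, to which we refer throughout) and the random 3-regular graph (Theorem 5). We reprove these four theorems using only elementary facts about Markov chains and the classical limit theorems. The two models are treated independently. Convergence in probability as $n\to\infty$ is written $\to_p$.

\subsection{Random adjacent transpositions}

Put particle $i$ at site $i$ for $1\le i\le n$. At rate 1, choose one of the $n-1$ pairs of neighboring sites uniformly and swap their occupants. If $X^n_t(i)$ is the site of particle $i$ at time $t$, the distance from the starting point is the inversion number
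$$
D^n_t=\Inv(X^n_t)=\#\{i<j: X^n_t(i)>X^n_t(j)\}.
$$

By \emph{stirring} we mean the same dynamics with each edge swapped at rate 1. Let $p(u)$ be the probability that stirring on $\Zz$ leaves two initially adjacent particles in reverse order at time $u$. Let $Z_t$ be a rate 4 simple random walk on $\Zz$ started from 0, let $T^x$ be its hitting time of $x$, with $T^0=0$, and set
\begin{equation}\label{deff}
f(t)=\sum_{x=0}^\infty\int_{[0,t]}P(T^x\in ds)\,p(t-s).
\end{equation}
The three regimes found in \cite{bd} are as follows.

\begin{theorem}\label{small}
For each $t>0$, $n^{-1}D^n_{nt}\to_p f(t)$. The function $f$ is infinitely differentiable, and $f(t)/\sqrt t\to\sqrt{2/\pi}$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{large}
Let $\bar B_1,\bar B_2$ be independent speed 2 Brownian motions reflected in $[0,1]$, with uniform starting points and transition density $p_t$. For each $t>0$,
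\begin{align*}
n^{-2}D^n_{n^3t}\to_p{}&\int_0^1du\int_u^1dv\int_0^1p_t(u,x)\,dx\int_0^xp_t(v,y)\,dy\\
&=P\bigl(\bar B_1(0)<\bar B_2(0),\ \bar B_1(t)>\bar B_2(t)\bigr).
\end{align*}
\end{theorem}

\begin{theorem}\label{inter}
If $s=s(n)\to\infty$ and $s/n^2\to0$, then $D^n_{ns}/(n\sqrt s)\to_p\sqrt{2/\pi}$.
\end{theorem}

We have corrected misprints in two formulas of the preprint. There the sum (\ref{deff}) starts at $x=1$, which omits the contribution $p(t)$ of the pairs that are adjacent at time 0. In the large time limit, the innermost integral is printed with upper limit $y$, and the uniform start on $\{u<v\}$ has to be read as Lebesgue measure, of mass $1/2$.

The proofs in \cite{bd} make a separate second moment computation in each regime. They use large deviations and a theorem of Durrett and Neuhauser \cite{dn} on the asymptotic independence of stirred particles (see Rahman and Vir\'ag \cite{rv} for a corrected proof of the latter). For the mean in discrete time, Eriksson, Eriksson and Sj\"ostrand \cite{ees} found a discrete heat equation. Bousquet-M\'elou \cite{bm} solved it by the kernel method and obtained asymptotics in all three regimes.

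Our starting point is that two stirred particles act on antisymmetric functions exactly as two independent ones do. This is known in spectral form: it goes back to Bacher \cite{bacher}, and is discussed in \cite{ak}; see also the remarks in \cite{bm} on the work of Wilson \cite{wilson}. We deduce from it that one swap changes the expected distance at any later time by at most 2, and hence that
\begin{equation}\label{var}
\Var D^n_t\le4t\qquad\text{for all $n\ge 2$ and $t\ge 0$.}
\end{equation}
This gives concentration in every regime at once. Ben-Naim \cite{bn} predicted a variance of this order for independent walks, but we know of no earlier proof of (\ref{var}).

\subsection{Random walk on a random 3-regular graph}

Let $n$ be even. Give each of the vertices $1,\dots,n$ three half-edges, and join the $3n$ half-edges by a uniform matching to form a multigraph $G_n$. The walk starts at vertex 1, and at each step leaves its current vertex through a uniformly chosen half-edge. Let $\hat D^n_k$ be its distance from vertex 1 after $k$ steps. Probabilities refer to the graph and the walk together. The phase transition of \cite{bd} is the following.

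\begin{theorem}\label{reg}
For each $t>0$,
$$
\frac{\hat D^n_{\lfloor t\log_2n\rfloor}}{\log_2n}\to_p\min\left(\frac t3,1\right).
$$
\end{theorem}

The probability that $G_n$ is simple tends to $e^{-2}$ (see \cite[Section 2.1]{ls}), so the theorem also holds for a uniform simple 3-regular graph.

The argument in \cite{bd} follows the walk past the vertices where the graph fails to look like a tree. It controls clusters of such vertices with a branching process, and takes its upper bound from the diameter theorem of Bollob\'as and de la Vega \cite{bv}. Later, Lubetzky and Sly \cite{ls} proved that the walk has cutoff at time $3\log_2n$, and Lubetzky and Peres \cite{lp} rederived this from Friedman's eigenvalue theorem. For the Erd\H{o}s--R\'enyi graph, see Berestycki, Lubetzky, Peres and Sly \cite{blps}.

We need no information on the diameter, the spectrum or the mixing time. As in \cite{ls}, we lift the walk to the 3-regular tree. We then fix its endpoint there \emph{before} revealing the graph, and reveal only two balls and the segment between their centers. The usual birthday bound gives the lower bound in both phases. For the upper bound we borrow the classical device, used in \cite{bv,ls}, of joining two neighborhoods with somewhat more than $\sqrt n$ vertices.

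\section{Random adjacent transpositions}

Let $\sigma_t=X^n_{(n-1)t}$, which is stirring on $\{1,\dots,n\}$, and let $I_t=\Inv(\sigma_t)$. Thus
$$
D^n_{ns}=I_{s'},\qquad\text{where } s'=ns/(n-1).
$$
Let $W^x$ and $\tilde W^y$ be independent walks on $\{1,\dots,n\}$, started from $x$ and $y$, that jump to each neighbor at rate 1. Put
$$
u_t(x,y)=E\sgn(W^x_t-\tilde W^y_t),\qquad H(z)=\tfrac12(1+\sgn z),
$$
where $\sgn0=0$. Note that $u_t(y,x)=-u_t(x,y)$, and so $u_t(x,x)=0$.

\begin{lemma}\label{pair}
For $x\ne y$,
$$
P(\sigma_t(x)>\sigma_t(y))=\tfrac12\bigl(1+u_t(x,y)\bigr)=EH(W^x_t-\tilde W^y_t).
$$
The same holds with $\Zz$ in place of $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
The function $u_t$ solves the backward equation of the independent pair. From a state $(x,y)$ with $x\neq y$, the stirred pair has the same jumps, with one exception: if $|x-y|=1$, the two jumps to $(x,x)$ and $(y,y)$ are replaced by one jump to $(y,x)$. Since
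$$
u_t(x,x)+u_t(y,y)-2u_t(x,y)=u_t(y,x)-u_t(x,y),
$$
$u_t$ also solves the backward equation of the stirred pair. The jump rates are bounded, so bounded solutions are unique, and $u_t(x,y)=E\sgn(\sigma_t(x)-\sigma_t(y))$.
\end{proof}

Let $F_t(\pi)$ be the expected number of inversions at time $t$ when the stirring starts from the permutation $\pi$. Write $\tau_k\pi$ for the result of swapping the occupants of sites $k$ and $k+1$.

\begin{lemma}\label{lip}
For all $t$, $k$ and $\pi$, we have $|F_t(\tau_k\pi)-F_t(\pi)|\le2$.
\end{lemma}

\begin{proof}
Put $\delta(y)=u_t(k+1,y)-u_t(k,y)$. Let $W^k$ and $W^{k+1}$ attempt the same steps at the same times, with steps out of the interval suppressed. Then $0\le W^{k+1}_t-W^k_t\le1$, so $\delta\ge0$. The uniform distribution is stationary for $\tilde W$, so
$$
\sum_{y=1}^nu_t(x,y)=E\sum_{z=1}^n\sgn(W^x_t-z)=2EW^x_t-n-1.
$$
Therefore $\sum_y\delta(y)=2E(W^{k+1}_t-W^k_t)\le2$.

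By Lemma \ref{pair}, $F_t(\pi)=\frac12\sum_{i<j}\bigl(1+u_t(\pi(i),\pi(j))\bigr)$. Let $\pi(a)=k$ and $\pi(b)=k+1$. Interchanging $\pi$ and $\tau_k\pi$ if necessary, assume $a<b$. The swap increases the term of the pair $\{a,b\}$ by $u_t(k+1,k)=\delta(k)$. For any other particle $c$, the terms of $\{a,c\}$ and $\{b,c\}$ each increase by $\frac12\delta(\pi(c))$ if $a<c<b$, and their changes cancel otherwise. Hence
\[
F_t(\tau_k\pi)-F_t(\pi)=\sum_{a\le c<b}\delta(\pi(c))\in[0,2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(\ref{var})$]
We use the standard interpolation formula for a variance. Let $Lg(\pi)=\sum_k(g(\tau_k\pi)-g(\pi))$ be the generator. Since $\partial_tF_t=LF_t$,
\begin{align*}
\frac d{ds}E\bigl[F_{t-s}(\sigma_s)^2\bigr]
&=E\bigl[\bigl(L(F_{t-s}^2)-2F_{t-s}LF_{t-s}\bigr)(\sigma_s)\bigr]\\
&=\sum_{k=1}^{n-1}E\bigl[(F_{t-s}(\tau_k\sigma_s)-F_{t-s}(\sigma_s))^2\bigr]\le4(n-1).
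\end{align*}
The function being differentiated equals $(EI_t)^2$ at $s=0$ and $E(I_t^2)$ at $s=t$. So $\Var I_t\le4(n-1)t$, which is (\ref{var}).
\end{proof}

By (\ref{var}), the normalized distances in Theorems \ref{small}--\ref{inter} all have variance $O(1/n)$. By Chebyshev's inequality, it remains only to find the limits of their means.

For this we fold $\Zz$ onto $\{1,\dots,n\}$ in the usual way (compare \cite{rv}), using
$$
\psi(x)=\tfrac12+\dist(x-\tfrac12,2n\Zz).
$$
This map is 1-Lipschitz and fixes $1,\dots,n$. If $S$ and $\tilde S$ are independent rate 2 simple random walks on $\Zz$ started from 0, then $\psi(i+S_t)$ is a copy of $W^i_t$. Lemma \ref{pair} gives
\begin{equation}\label{mean}
EI_t=E\sum_{1\le i<j\le n}H\bigl(\psi(i+S_t)-\psi(j+\tilde S_t)\bigr).
\end{equation}
We may take $Z=S-\tilde S$.

\subsection{Small times}

We first simplify $f$. Under stirring on $\Zz$, the gap between the particles started at $0$ and $x+1$ moves like a rate 4 walk until they become adjacent. This takes a time distributed as $T^x$. By the strong Markov property, the term with index $x$ in (\ref{deff}) is the probability that these particles are in reverse order at time $t$. So Lemma \ref{pair} gives
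\begin{equation}\label{closed}
f(t)=E\sum_{x=0}^\infty H(Z_t-x-1)=E(Z_t-\tfrac12)^+.
\end{equation}

\begin{lemma}\label{bdry}
For all $n\ge2$ and $t\ge0$, we have $|EI_t-nf(t)|\le24t$.
\end{lemma}

\begin{proof}
Let $R=|S_t|+|\tilde S_t|$, and let $N_i$ be the sum over $j$ in (\ref{mean}) for a given $i$. Since $|\psi(i+z)-i|\le|z|$ for $1\le i\le n$, the terms with $j>i+R$ vanish. Thus $N_i$ lies in $[0,R]$, as does $(Z_t-\frac12)^+$. If $R<i\le n-2R$, no folding occurs in the remaining terms, and $N_i=(Z_t-\frac12)^+$. There are at most $3R$ other values of $i$, so by (\ref{closed}),
\[
|EI_t-nf(t)|\le3E(R^2)\le6E(S_t^2+\tilde S_t^2)=24t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Conditioning on the number of jumps of $Z$ in (\ref{closed}) gives $f(t)=e^{-4t}\sum_{k\ge0}a_k(4t)^k/k!$ with constants $0\le a_k\le k$. So $f$ extends to an entire function. Lemma \ref{bdry} now gives $n^{-1}ED^n_{nt}=f(t')+O(1/n)\to f(t)$.

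As $t\to\infty$, $Z_t/\sqrt t$ has second moment 4 and converges in law to $2\chi$, where $\chi$ is standard normal. Hence $f(t)/\sqrt t\to2E\chi^+=\sqrt{2/\pi}$.
\end{proof}

By the reflection principle, this constant equals $\frac12E\max_{s\le1}B_{4s}$ for a standard Brownian motion $B$, which is the other form given in \cite{bd}.

\subsection{Large times}

\begin{proof}[Proof of Theorem \ref{large}]
Let $r=n^3t/(n-1)$ and $\Psi(x)=\dist(x,2\Zz)$. Choose $i$ and $j$ uniformly from $\{1,\dots,n\}$, independently of each other and of the walks. Then (\ref{mean}) reads
$$
\frac{ED^n_{n^3t}}{n^2}=E\left[\mathbf 1_{\{i<j\}}\,
H\left(\Psi\Bigl(\frac{i+S_r-\frac12}n\Bigr)-\Psi\Bigl(\frac{j+\tilde S_r-\frac12}n\Bigr)\right)\right].
$$
By the central limit theorem, $(i,j,S_r,\tilde S_r)/n$ converges in law to $(U,V,B_{2t},\tilde B_{2t})$. Here $U,V$ are uniform on $[0,1]$, $B,\tilde B$ are standard Brownian motions, and all four are independent. Ties have probability zero in the limit, so the expectation tends to
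$$
P\bigl(U<V,\ \Psi(U+B_{2t})>\Psi(V+\tilde B_{2t})\bigr).
$$
This is the required limit, since the processes $\Psi(U+B_{2t})$ and $\Psi(V+\tilde B_{2t})$ have the law of $\bar B_1$ and $\bar B_2$.
\end{proof}

\subsection{Intermediate regime}

\begin{proof}[Proof of Theorem \ref{inter}]
By Lemma \ref{bdry} and the asymptotics of $f$,
\[
\frac{ED^n_{ns}}{n\sqrt s}=\frac{f(s')}{\sqrt s}+O\Bigl(\frac{\sqrt s}n\Bigr)\to\sqrt{\frac2\pi}.\qedhere
\]
\end{proof}

\section{Random walk on a random 3-regular graph}

Let $\Tt$ be the infinite 3-regular tree, with root $o$ and a fixed order on the half-edges at each vertex. Write $|v|$ for the distance from $o$ to $v$. The covering map $\phi:\Tt\to G_n$ is built outward from the root. Send $o$ to vertex 1, and its half-edges to those of vertex 1 in order. Once the first half of an edge $xy$ has an image, send the second half to the partner of that image. Let $\phi(y)$ be the vertex of this partner, and send the other two half-edges at $y$ to the other two at $\phi(y)$ in order.

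The half-edges at $x$ correspond bijectively to those at $\phi(x)$, so every path in $G_n$ from $\phi(x)$ lifts to a path in $\Tt$ from $x$. For the same reason, if $\xi_k$ is a simple random walk on $\Tt$ from $o$, independent of $G_n$, then $\phi(\xi_k)$ is the walk on $G_n$. The height $|\xi_k|$ goes up with probability $2/3$ and down with probability $1/3$, except at its finitely many visits to 0. Hence
\begin{equation}\label{speed}
|\xi_k|/k\to1/3\quad\text{almost surely.}
\end{equation}

We can reveal $\phi$ on a fixed finite subtree containing $o$ one edge at a time, working outward. Call a half-edge of $G_n$ \emph{free} if it is in no pair revealed so far. At each stage, the matching of the free half-edges is conditionally uniform. This gives the familiar birthday bound.

\begin{lemma}\label{birthday}
If $T$ is a fixed subtree of $\Tt$ that contains $o$ and has at most $m$ vertices, then
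$$
P(\phi\text{ is not injective on the vertices of }T)\le m^2/n.
$$
\end{lemma}

\begin{proof}
We may assume $m\le n$. If the first $j<m$ vertices have distinct images, these images carry $j+2$ free half-edges. The next step pairs one of them with a uniform choice among $3n-2j+1\ge n$ others, and $j+1\le m$ of these choices repeat a vertex. There are fewer than $m$ steps.
\end{proof}

Let $k=\lfloor t\log_2n\rfloor$ and condition on $\xi_k=v$. This does not change the law of $G_n$. Put
$$
\ell=|v|\le k,\qquad d=\dist(\phi(o),\phi(v))=\hat D^n_k .
$$
Projecting the segment from $o$ to $v$ shows that $d\le\ell$. For an integer $h\ge1$, let $T_h\subset\Tt$ be the union of this segment and the balls of radius $h$ around $o$ and $v$. It is a subtree with at most $m_h=\ell+6\cdot2^h$ vertices.

\subsection{The lower bound and the subcritical regime}

\begin{lemma}\label{lower}
$P(d<\min(\ell,2h))\le m_h^2/n$.
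\end{lemma}

\begin{proof}
Suppose $d<\min(\ell,2h)$. Cut a shortest path from $\phi(o)$ to $\phi(v)$ at a vertex $w$ into two pieces of length at most $h$. Lift the first piece from $o$, and the reverse of the second from $v$. Both lifts end at vertices of $T_h$ with image $w$. These vertices are distinct, since otherwise $o$ and $v$ would be within distance $d<\ell$ in $\Tt$. So $\phi$ is not injective on $T_h$, and Lemma \ref{birthday} applies.
\end{proof}

Fix $0<\eps<1/2$ and take $h=\lfloor(\frac12-\eps)\log_2n\rfloor$. Then $m_h^2/n\to0$ uniformly over $|v|\le k$. Averaging over $v$, we find that with probability tending to 1,
$$
\min\bigl(|\xi_k|,\ (1-2\eps)\log_2n-2\bigr)\le\hat D^n_k\le|\xi_k|.
$$
Since $\eps$ is arbitrary, (\ref{speed}) now gives Theorem \ref{reg} for $t\le3$, and its lower bound for every $t$.

\subsection{The supercritical regime}

It remains to show that $\hat D^n_k\le(1+o(1))\log_2n$ with high probability. One could finish here, as \cite{bd} does, by quoting the diameter theorem of \cite{bv}. A second use of Lemma \ref{birthday} makes that unnecessary.

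\begin{lemma}\label{upper}
$\displaystyle P(d>2h+1)\le\frac{m_h^2(\ell+2h+1)^2}{2^{h-1}n}+\exp\Bigl(-\frac{4^h}{6n}\Bigr)$.
\end{lemma}

\begin{proof}
We may assume $v\ne o$. Reveal $\phi$ on $T_h$, and call a vertex of $T_h$ \emph{repeated} if another vertex of $T_h$ has the same image. Any two vertices of $T_h$ lie, together with $o$, in a subtree with at most $\ell+2h+1$ vertices. Applying Lemma \ref{birthday} to each pair, we see that the expected number of repeated vertices is at most $m_h^2(\ell+2h+1)^2/n$. By Markov's inequality, the first term in the lemma bounds the probability that more than $2^{h-1}$ vertices are repeated. Suppose that this does not happen.

At each end of the segment, $T_h$ has $2^h$ leaves, reached by going $h$ steps away from the segment. If such a leaf is not repeated, only one half-edge at its image has been used, and the other two are free. We therefore have disjoint sets $A$ and $A'$, each of at least $2^h$ free half-edges, attached to vertices within distance $h$ of $\phi(o)$ and of $\phi(v)$ respectively. If a member of $A$ is matched to a member of $A'$, then $d\le2h+1$.

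Reveal the partners of the free members of $A$ one at a time, until one is found in $A'$. Each trial succeeds with conditional probability at least $2^h/(3n)$. A failure uses at most two members of $A$, so at least $2^{h-1}$ trials are available. The probability that they all fail is at most $\exp(-2^{h-1}\cdot2^h/(3n))$, which is the second term.
\end{proof}

Take $h=\lceil(\frac12+\eps)\log_2n\rceil$ with $0<\eps<1/2$. Uniformly over $|v|\le k$, the bound in Lemma \ref{upper} is at most
$$
O(n^{\eps-1/2}\log^2n)+\exp(-n^{2\eps}/6)\to0.
$$
Thus $\hat D^n_k\le(1+2\eps)\log_2n+3$ with probability tending to 1, and Theorem \ref{reg} is proved. \qed

\end{document}
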